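\documentclass[11pt,a4paper]{amsart}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\LM}{\mathcal{L}}
\newcommand{\cnt}{\mathscr{C}}
\newcommand{\kav}{\mathcal{K}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\density}{\boldsymbol{\Theta}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\restrict}{\mathbin{\llcorner}}
\newcommand{\grass}[2]{\mathbf{G}(#1,#2)}
\newcommand{\oball}[2]{\mathbf{U}(#1,#2)}
\newcommand{\cball}[2]{\mathbf{B}(#1,#2)}
\newcommand{\proj}[1]{{#1}_\natural}
\newcommand{\pproj}[1]{{#1}_\natural^\perp}

\swapnumbers
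\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title[Higher order rectifiability: a short proof]{A short proof of higher order
  rectifiability via averaged discrete curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Kolasi\'nski showed that a Radon measure with positive lower and finite upper
    $m$~dimensional density is rectifiable of class~$\cnt^{1,\alpha}$ if a certain
    average of discrete curvatures is finite almost everywhere, and that the
    exponent~$\alpha$ is sharp. We give a short proof of both assertions for the
    whole range of parameters. Two elementary integral inequalities produce a
    H\"older continuous field of planes, and Whitney's extension theorem turns it
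    into the required submanifolds. No prior rectifiability criterion is used.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $1 \le m < n$ be integers and let $\mu$ be a Radon measure over~$\R^n$. In the
terminology of Federer~\cite[3.2.14]{Fed69} and of Anzellotti and
Serapioni~\cite{AS94}, the space $\R^n$ is \emph{countably $(\mu,m)$~rectifiable of
class~$\cnt^{1,\alpha}$} if $\mu$ almost all of it can be covered by countably many
$m$~dimensional submanifolds of class~$\cnt^{1,\alpha}$. Rectifiability of
class~$\cnt^1$ can be detected by \emph{beta-numbers}, which record the mean distance
from a best fitting plane; see Azzam and Tolsa~\cite{AT15}. It can also be detected by
\emph{discrete curvatures}, which record the flatness of simplices; see
L\'eger~\cite{Leg99} for $m=1$ and Meurer~\cite{Meu18} for general~$m$. Lerman and
Whitehouse~\cite{LW09,LW11} compared the two kinds of quantities for Ahlfors regular
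measures.

Kolasi\'nski~\cite{Kol17} obtained higher order rectifiability from the following
functionals. For $a \in \R^n$ and $\bb = (b_1,\ldots,b_{m+1}) \in (\R^n)^{m+1}$ put
\begin{gather*}
    w(a,\bb) = |(b_1-a) \wedge \cdots \wedge (b_{m+1}-a)| \,,
    \quad
    d(a,\bb) = \diam\{a,b_1,\ldots,b_{m+1}\} \,,
    \\
    \kappa(a,\bb) = \frac{w(a,\bb)}{(m+1)!\, d(a,\bb)^{m+1}} \,.
\end{gather*}
Here $w(a,\bb)/(m+1)!$ is the $(m+1)$~dimensional volume of the simplex with vertices
$a,b_1,\ldots,b_{m+1}$. Given $l \in \{1,\ldots,m+2\}$, $p \in [1,\infty)$,
$\alpha \in (0,1]$, and $r \in (0,\infty]$, define
\begin{equation}
    \label{eq:kav}
    \kav^{l,p,\alpha}_{\mu}(a,r) = \int_{\cball ar^{l-1}}
    \ \esssup_{b_l,\ldots,b_{m+1} \in \cball ar}\
    \frac{\kappa(a,\bb)^p}{d(a,\bb)^{m(l-1)+\alpha p}}
    \ud \mu^{l-1}(b_1,\ldots,b_{l-1}) \,.
\end{equation}
The essential supremum refers to $\mu^{m+2-l}$ and is omitted if $l = m+2$. The
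integral is omitted if $l=1$. Quotients with $d(a,\bb) = 0$ are taken to be zero.

We give a new proof of the main result of~\cite{Kol17}.

\begin{thm}[\protect{\cite[Theorem~1.1]{Kol17}}]
    \label{thm:main}
    Suppose $l \in \{1,\ldots,m+2\}$, $p \in [1,\infty)$, and $\alpha \in (0,1]$.
    \begin{enumerate}
    \item[(a)] If $\mu$ is a Radon measure over~$\R^n$ with
        \begin{equation}
            \label{eq:density}
            0 < \density_*^m(\mu,a) \le \density^{*m}(\mu,a) < \infty
            \quad \text{for $\mu$ almost all $a$}
        \end{equation}
        and $\kav^{l,p,\alpha}_{\mu}(a,1) < \infty$ for $\mu$ almost all~$a$, then
        $\mu \ll \HM^m$ and $\R^n$ is countably $(\mu,m)$~rectifiable of
        class~$\cnt^{1,\alpha}$.
    \item[(b)] If $0 < \varepsilon < 1-\alpha$, then some Radon measure~$\mu$
        satisfies~\eqref{eq:density} and $\kav^{l,p,\alpha}_{\mu}(a,\infty) < \infty$
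        for $\mu$ almost all~$a$, although $\R^n$ is not countably
        $(\mu,m)$~rectifiable of class~$\cnt^{1,\alpha+\varepsilon}$.
    \end{enumerate}
\end{thm}

The original proof of~(a) finds many nondegenerate simplices in each ball and selects
good ones by Chebyshev's inequality, treating $l = m+2$ separately. It then obtains
rectifiability of class~$\cnt^1$ from a theorem of Allard~\cite[2.8(5)]{All72}, passes
to graphs, and improves their regularity by a lemma of
Sch\"atzle~\cite[Lemma~A.1]{Sch09}.

Ghinassi and Goering~\cite{GG20} gave another proof for $l=m+2$, $p=2$, $\alpha<1$, and
a closely related integrand. They use nondegenerate simplices to bound beta-numbers,
and then apply a theorem of Ghinassi~\cite{Ghi20} which rests on Reifenberg type
parametrizations. They also replace positive lower density by positive upper density,
an extension we do not consider. Their bound on beta-numbers holds for every~$p$ and
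can be combined with the more elementary criterion of Del Nin and
Idu~\cite[Theorem~1.3]{DNI22}. This is the shortest earlier route to~(a) that we know.
It involves the construction of nondegenerate simplices, estimates for the exceptional
sets outside thin cylinders, a passage from cylinders to paraboloids, and a change to
graph coordinates.

Our proof needs none of these steps. It uses only the integral
\[
    W_\mu(a,r) = \int_{\cball ar^{m+1}} w(a,\bb) \ud \mu^{m+1}(\bb) \,,
\]
which H\"older's inequality bounds by a multiple of $r^{(m+1)^2+\alpha}$, whatever $l$
and~$p$ are. The main observation is that integrating one vertex at a time gives
\[
    W_\mu(a,r) \ge \beta_0 \beta_1 \cdots \beta_m \,,
    \quad \text{where} \quad
    \beta_k = \min_{L \in \grass nk} \int_{\cball ar} \dist(x-a,L) \ud \mu(x) \,.
\]
The density bounds make $\beta_0,\ldots,\beta_{m-1}$ large, so $\beta_m$ is small. The
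same lower bound shows that any two well fitting planes are close. All this is done in
section~\ref{sec:planes}. In section~\ref{sec:rect} we deduce that the normal
projections onto the limit planes form a Whitney field in~$\R^n$, which proves~(a).
Part~(b) was derived in~\cite{Kol17} from an example in~\cite[Appendix]{AS94}. In
section~\ref{sec:sharp} we prove it directly, using binary expansions.

Several ingredients have precedents. Convergence of approximating planes by a
geometric series, in the manner of Campanato~\cite{Cam64}, occurs in~\cite{Kol17}
and~\cite{DNI22}, and the latter paper also concludes with Whitney's theorem.
Our~\ref{lem:compare} is an integrated form of~\cite[Lemma~2.1]{DNI22}. Comparing
integrals of volumes with the error of a best plane is the theme of Lerman and
Whitehouse~\cite{LW12} and of volume sampling~\cite{DRVW06,DV07}. Extending a defining
function rather than a parametrization is familiar from De Giorgi's structure theorem
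(see~\cite[\S5.7]{EG92}), and Idu and Maiale~\cite{IM26} do so for higher order
rectifiability in Carnot groups.

\section{Notation}
\label{sec:notation}

We mostly follow~\cite{Fed69}. Thus $\oball ar$ and $\cball ar$ are open and closed
balls, $\HM^m$ and $\LM^m$ are the Hausdorff and Lebesgue measures, and $\mu^k$ is a
product of $k$ copies of~$\mu$. The densities $\density_*^m(\mu,a)$ and
$\density^{*m}(\mu,a)$ are the lower and upper limits of
$\mu(\cball ar)/\LM^m(\cball 0r)$ as $r \downarrow 0$. The set of $k$~dimensional
linear subspaces of~$\R^n$ is $\grass nk$. For $T \in \grass nk$ the orthogonal
projections onto $T$ and~$T^\perp$ are $\proj T$ and~$\pproj T$, and $\|\cdot\|$ is the
operator norm. A submanifold of class~$\cnt^{1,\alpha}$ is locally, after a rotation,
the graph of a function whose derivative is H\"older continuous with
exponent~$\alpha$. The letter~$C$ stands for finite constants which may change from
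line to line.

We use two textbook theorems. The first is the density
theorem~\cite[2.8.18, 2.9.11]{Fed69}: if $\mu$ is a Radon measure over~$\R^n$ and $G$
is a Borel set, then $\mu(G \cap \cball ar)/\mu(\cball ar) \to 1$ as $r \downarrow 0$
for $\mu$ almost all $a \in G$. The second is Whitney's extension theorem, applied to a
jet whose values are zero.

\begin{thm}[\protect{cf.~\cite[VI.2.3, Theorem~4]{Ste70}}]
    \label{thm:whitney}
    Suppose $\alpha \in (0,1]$, $E \subseteq \R^n$, and
    $N : E \to \Hom(\R^n,\R^n)$ is bounded and satisfies
    \begin{equation}
        \label{eq:whitney}
        \|N(a) - N(b)\| \le C|a-b|^{\alpha} \,,
        \quad
        |N(a)(b-a)| \le C|a-b|^{1+\alpha}
        \quad \text{for $a,b \in E$} \,.
    \end{equation}
    Then there is $\Phi : \R^n \to \R^n$ of class~$\cnt^{1,\alpha}$ with $\Phi(a) = 0$
    and $D\Phi(a) = N(a)$ for $a \in E$.
\end{thm}

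The theorem is usually stated for closed sets. This makes no difference, since $N$
extends continuously to the closure of~$E$ and~\eqref{eq:whitney} is preserved.

\section{Existence and comparison of approximating planes}
\label{sec:planes}

Throughout this section $A \in [1,\infty)$ and $\nu$ is a Radon measure over~$\R^n$ with
\begin{equation}
    \label{eq:upper}
    \nu(\cball xs) \le A s^m \quad \text{for $x \in \R^n$ and $0 < s \le 1$} \,.
\end{equation}
We fix a ball $B = \cball ar$ such that $0 < r \le 1$ and $\nu(B) \ge A^{-1} r^m$, and
we set $\delta = 6^{-m}A^{-2}$ and $\gamma = \delta/(2A)$.

\begin{lem}
    \label{lem:thick}
    If $L$ is an affine plane of dimension less than~$m$, then
    \[
        \int_B \dist(x,L) \ud \nu(x) \ge \gamma r^{m+1} \,.
    \]
\end{lem}

\begin{proof}
    The orthogonal projection of~$B$ onto~$L$ is a ball of radius~$r$ in~$L$. By
    comparison of volumes, a maximal $\delta r$~separated subset of it has at most
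    $(3/\delta)^{m-1}$ points. The balls of radius~$2\delta r$ about these points cover
    $\{x \in B : \dist(x,L) \le \delta r\}$, so this set has measure at most
    $(3/\delta)^{m-1} A (2\delta r)^m = r^m/(3A)$. The rest of~$B$ has measure at least
    $r^m/(2A)$, and there the integrand exceeds~$\delta r$.
\end{proof}

\begin{lem}
    \label{lem:exist}
    There exists $P \in \grass nm$ such that
    \[
        \int_B |\pproj P(x-a)| \ud \nu(x) \le (\gamma r^{m+1})^{-m}\, W_\nu(a,r) \,.
    \]
\end{lem}

\begin{proof}
    Assume $a = 0$. Put $I_0 = 1$ and
    \[
        I_k = \int_{B^k} |b_1 \wedge \cdots \wedge b_k| \ud \nu^k \,,
        \quad
        \beta_k = \min_{L \in \grass nk} \int_B \dist(x,L) \ud \nu(x) \,.
    \]
    The minimum exists because $\grass nk$ is compact. We have
    \[
        |b_1 \wedge \cdots \wedge b_k \wedge x|
        = |b_1 \wedge \cdots \wedge b_k| \, \dist(x, \lin\{b_1,\ldots,b_k\}) \,,
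    \]
    and the span is $k$~dimensional unless both sides vanish. Integrating first in~$x$
    gives $I_{k+1} \ge I_k \beta_k$ for $k = 0,\ldots,m$. Hence, by~\ref{lem:thick},
    \[
        W_\nu(0,r) = I_{m+1} \ge \beta_0 \cdots \beta_{m-1} \beta_m
        \ge (\gamma r^{m+1})^m \beta_m \,.
    \]
    Let $P$ be a plane which realizes~$\beta_m$.
\end{proof}

\begin{lem}
    \label{lem:compare}
    Suppose $S,T \in \grass nm$, $y,z \in \R^n$, $g(x) = \pproj S(x-y)$, and
    $h(x) = \pproj T(x-z)$. Then
    \[
        \gamma r^{m+1} \|\proj S - \proj T\| \le 3 \int_B (|g| + |h|) \ud \nu \,.
    \]
\end{lem}

\begin{proof}
    Put $\theta = \|\proj S \pproj T\|$. We claim that
    \begin{equation}
        \label{eq:one-sided}
        \gamma r^{m+1} \theta \le \int_B (2|g| + |h|) \ud \nu \,.
    \end{equation}
    Assume $\theta > 0$, choose a unit vector $e \in T^\perp$ with
    $|\proj S e| = \theta$, and set $u(x) = e \bullet (x-z)$. Then $|u| \le |h|$. On the
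    plane $y+S$ the affine function~$u$ has gradient of length~$\theta$. Its zero
    set~$L$ in that plane therefore has dimension $m-1$, and $|u| = \theta \dist(\cdot,L)$
    on $y+S$. For any $x \in \R^n$ the point $x - g(x)$ lies in $y+S$, so
    \[
        \theta \dist(x,L) \le \theta |g(x)| + |u(x-g(x))| \le 2|g(x)| + |h(x)| \,.
    \]
    Now~\eqref{eq:one-sided} follows from~\ref{lem:thick}. Add to it the same inequality
    with the two planes exchanged, and note that
    $\proj S - \proj T = \proj S \pproj T - (\proj T \pproj S)^*$.
\end{proof}

\section{Proof of higher order rectifiability}
\label{sec:rect}

\begin{prop}
    \label{prop:cover}
    Suppose $\alpha \in (0,1]$, $A \in [1,\infty)$, and $\nu$ is a Radon measure
    satisfying~\eqref{eq:upper}. Let $E$ be the set of all $a \in \R^n$ such that
    \[
        \nu(\cball ar) \ge A^{-1} r^m
        \quad \text{and} \quad
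        W_\nu(a,r) \le A r^{(m+1)^2+\alpha}
        \quad \text{for $0 < r \le 1$} \,.
    \]
    Then $E$ is covered by at most $\binom nm$ submanifolds of dimension~$m$ and
    class~$\cnt^{1,\alpha}$.
\end{prop}

\begin{proof}
    The constants in this proof depend only on $m$, $A$, and~$\alpha$. Let $a \in E$ and
    $r_i = 2^{-i}$ for $i = 0,1,2,\ldots$ By~\ref{lem:exist} there are
    $P_i \in \grass nm$ with
    \[
        \int_{\cball a{r_i}} |\pproj{(P_i)}(x-a)| \ud \nu(x) \le C r_i^{m+1+\alpha} \,.
    \]
    Applying~\ref{lem:compare} in $\cball a{r_{i+1}}$ gives
    $\|\proj{(P_i)} - \proj{(P_{i+1})}\| \le C r_i^\alpha$. Since $\alpha > 0$, the
    planes $P_i$ converge to some $T(a) \in \grass nm$, and
    $\|\proj{(P_i)} - \proj{T(a)}\| \le C r_i^\alpha$. Set
    \[
        N(a) = \pproj{T(a)} \,, \quad h_a(x) = N(a)(x-a) \,.
    \]
    On $\cball a{r_i}$ we have $|h_a(x)| \le |\pproj{(P_i)}(x-a)| + C r_i^{1+\alpha}$.
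    Choosing $i$ with $r_{i+1} < r \le r_i$ and using~\eqref{eq:upper}, we obtain
    \begin{equation}
        \label{eq:decay}
        \int_{\cball ar} |h_a| \ud \nu \le C r^{m+1+\alpha}
        \quad \text{for $a \in E$ and $0 < r \le 1$} \,.
    \end{equation}

    Next we verify~\eqref{eq:whitney}. Let $a,b \in E$ and $r = |a-b|$. As
    $\|N\| \le 1$, we may assume $0 < r \le \frac 12$. The ball $B = \cball br$ lies in
    $\cball a{2r}$, so~\eqref{eq:decay} gives
    $\int_B (|h_a| + |h_b|) \ud \nu \le C r^{m+1+\alpha}$. By~\ref{lem:compare},
    \[
        \|N(a) - N(b)\| \le C r^\alpha \,.
    \]
    Moreover, for every~$x$,
    \[
        N(a)(b-a) = h_a(x) - h_b(x) - (N(a) - N(b))(x-b) \,.
    \]
    Averaging over $x \in B$ and recalling $\nu(B) \ge A^{-1}r^m$ yields
    $|N(a)(b-a)| \le C r^{1+\alpha}$.

    Let $\Phi$ be given by~\ref{thm:whitney}. For each set $J \subseteq \{1,\ldots,n\}$
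    with $n-m$ elements put $\Phi_J = (\Phi_j)_{j \in J}$ and
    \[
        M_J = \{ x \in \R^n : \Phi_J(x) = 0 \,,\ \rank D\Phi_J(x) = n-m \} \,.
    \]
    By the implicit function theorem $M_J$ is empty or an $m$~dimensional submanifold.
    It is of class~$\cnt^{1,\alpha}$, because the derivative of an implicit function is
    a smooth function of~$D\Phi_J$ evaluated along its graph. If $a \in E$, then
    $\Phi(a) = 0$ and $D\Phi(a) = N(a)$ has rank $n-m$. Hence $a \in M_J$ for some~$J$.
\end{proof}

\begin{proof}[Proof of~\ref{thm:main}(a)]
    For each positive integer~$j$ the set
    \[
        G_j = \{ x \in \R^n : \mu(\oball xr) \le j r^m \text{ for } 0 < r \le 3 \}
    \]
    is closed, because $\mu(\oball xr)$ is lower semicontinuous in~$x$.
    By~\eqref{eq:density} these sets cover $\mu$ almost all of~$\R^n$. It therefore
    suffices to fix~$j$ and prove the conclusions for $\nu = \mu \restrict G_j$.

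    If $\cball xs$ contains a point $y \in G_j$, then it lies in $\oball y{3s}$. Thus
    $\nu$ satisfies~\eqref{eq:upper} for every $A \ge 3^m j$. By the definition of
    Hausdorff measure this gives $\nu \le C\HM^m$, so $\nu \ll \HM^m$. The density theorem
    and~\eqref{eq:density} show that
    \begin{equation}
        \label{eq:lower}
        \inf_{0 < r \le 1} r^{-m} \nu(\cball ar) > 0
        \quad \text{for $\nu$ almost all $a$} \,.
    \end{equation}

    Let $a \in G_j$, $0 < r \le 1$, and $B = \cball ar$, so that
    $\mu(B) \le 3^m j r^m$. For $\bb \in B^{m+1}$ we have $d(a,\bb) \le 2r$, and hence
    \[
        w(a,\bb)^p \le C r^{(m+1+\alpha)p + m(l-1)}
        \frac{\kappa(a,\bb)^p}{d(a,\bb)^{m(l-1)+\alpha p}} \,.
    \]
    We use H\"older's inequality, and bound the integral in $b_l,\ldots,b_{m+1}$ by
    $\mu(B)^{m+2-l}$ times the essential supremum. This gives
    \begin{align*}
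        W_\nu(a,r)^p
        &\le \mu(B)^{(m+1)(p-1)} \int_{B^{m+1}} w(a,\bb)^p \ud \mu^{m+1}(\bb)
        \\
        &\le C \mu(B)^{(m+1)(p-1)+m+2-l}\, r^{(m+1+\alpha)p + m(l-1)}\,
        \kav^{l,p,\alpha}_{\mu}(a,1)
        \\
        &\le C r^{((m+1)^2+\alpha)p}\, \kav^{l,p,\alpha}_{\mu}(a,1) \,,
    \end{align*}
    with $C$ independent of~$r$. Together with~\eqref{eq:lower}, this shows that $\nu$
    almost every point belongs to the set~$E$ of~\ref{prop:cover} for some integer
    $A \ge 3^m j$. Each of these countably many sets is covered by finitely many
    $m$~dimensional submanifolds of class~$\cnt^{1,\alpha}$.
\end{proof}

\begin{rem}
    The hypothesis on $\kav^{l,p,\alpha}_{\mu}$ served only to bound~$W_\mu$. So the
    conclusion of~\ref{thm:main}(a) holds whenever $\mu$ satisfies~\eqref{eq:density} and
    $\limsup_{r \downarrow 0} r^{-(m+1)^2-\alpha} W_\mu(a,r) < \infty$ for $\mu$ almost
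    all~$a$. In particular, $\kappa$ may be replaced in~\eqref{eq:kav} by any integrand
    which dominates a positive multiple of it, such as those in~\cite[\S8]{Kol17}.
\end{rem}

\section{Sharpness of the exponent}
\label{sec:sharp}

Assume $0 < \varepsilon < 1-\alpha$ and fix $\sigma$ and $\tau$ with
$\alpha < \sigma < \tau < \alpha + \varepsilon$. The example is built on the inverse of
a Cantor staircase.

\begin{defin}
    Let $\lambda = 2^{-1-\tau}$. For $t \in [0,1)$ let
    $\omega_k(t) = \lfloor 2^k t \rfloor - 2\lfloor 2^{k-1} t \rfloor$ be the $k$th binary
    digit of~$t$, and set
    \[
        f(t) = \sum_{k=1}^\infty \omega_k(t) \lambda^k \,.
    \]
\end{defin}

\begin{lem}
    \label{lem:digits}
    There is $c > 0$ such that
    \begin{equation}
        \label{eq:f-lower}
        |f(s) - f(t)| \ge c|s-t|^{1+\tau} \quad \text{for $s,t \in [0,1)$} \,.
    \end{equation}
    For $\LM^1$ almost all $t \in [0,1)$ there is $C(t) < \infty$ such that
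    \begin{equation}
        \label{eq:f-upper}
        |f(s) - f(t)| \le C(t)|s-t|^{1+\sigma} \quad \text{for $s \in [0,1)$} \,.
    \end{equation}
\end{lem}

\begin{proof}
    Let $s \ne t$ and let $k$ be the first index with $\omega_k(s) \ne \omega_k(t)$. Then
    $s$ and~$t$ lie in different halves of a dyadic interval of length~$2^{1-k}$. With
    $q = \lambda/(1-\lambda) < 1$ we get
    \[
        \dist(t, 2^{-k}\Z) \le |s-t| \le 2^{1-k} \,,
        \quad
        (1-q)\lambda^k \le |f(s) - f(t)| \le 2\lambda^k \,.
    \]
    This proves~\eqref{eq:f-lower}. Put $\eta = (1+\tau)/(1+\sigma) > 1$. The set of
    $t \in [0,1)$ with $\dist(t,2^{-k}\Z) < 2^{-k\eta}$ has measure at most
    $2^{1+k(1-\eta)}$, which is summable in~$k$. By the Borel--Cantelli lemma, for almost
    every~$t$ there is $c(t) > 0$ with $\dist(t,2^{-k}\Z) \ge c(t) 2^{-k\eta}$ for all
    $k \ge 1$. Since $\lambda^k = (2^{-k\eta})^{1+\sigma}$, this
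    gives~\eqref{eq:f-upper}.
\end{proof}

\begin{proof}[Proof of~\ref{thm:main}(b)]
    Identify $\R^m$ with the span of the first $m$ standard basis vectors
    $e_1,\ldots,e_m$ of~$\R^n$. Put $Q = [0,1)^m$ and
    \[
        F(x) = x + f(x_1) e_{m+1} \quad \text{for $x \in Q$} \,.
    \]
    The map~$F$ is Borel and bounded. Let $\mu$ be the Radon probability measure obtained
    by pushing $\LM^m \restrict Q$ forward under~$F$. Call an interior point~$x$ of~$Q$
    \emph{good} if~\eqref{eq:f-upper} holds for $t = x_1$. Almost all points of~$Q$ are
    good. At a good point $F$ is differentiable, and its derivative is the inclusion
    of~$\R^m$ in~$\R^n$.

    Fix a good point~$x$ and let $a = F(x)$; constants may now depend on~$x$. For small~$r$
    we have
    \[
        \R^m \cap \cball x{r/2} \subseteq F^{-1}[\cball ar]
        \subseteq \R^m \cap \cball xr \,,
    \]
    which proves~\eqref{eq:density}.

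    Let $\bb \in F[Q]^{m+1}$ and $d = d(a,\bb) > 0$. By~\eqref{eq:f-upper} we can write
    $b_i - a = v_i + s_i e_{m+1}$ with $v_i \in \R^m$, $|v_i| \le d$, and
    $|s_i| \le C d^{1+\sigma}$. In the expansion of the wedge product only the terms with
    exactly one factor~$e_{m+1}$ survive. Hence $w(a,\bb) \le C d^{m+1+\sigma}$, that is,
    $\kappa(a,\bb) \le C d^\sigma$. Choose $\zeta \in (0,m)$ with
    $\zeta(l-1) \le (\sigma-\alpha)p$. As $d$ is bounded and $d \ge |v_i|$,
    \[
        \frac{\kappa(a,\bb)^p}{d^{m(l-1)+\alpha p}}
        \le C d^{(\zeta-m)(l-1)}
        \le C \prod_{i=1}^{l-1} |v_i|^{\zeta-m} \,.
    \]
    The right side does not involve $b_l,\ldots,b_{m+1}$, and so
    \[
        \kav^{l,p,\alpha}_{\mu}(a,\infty)
        \le C \Bigl( \int_Q |y-x|^{\zeta-m} \ud \LM^m(y) \Bigr)^{l-1} < \infty \,.
    \]

    It remains to show that $\mu(M) = 0$ for every $m$~dimensional submanifold~$M$ of
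    class~$\cnt^{1,\alpha+\varepsilon}$. Otherwise $Z = F^{-1}[M]$ has a good Lebesgue
    density point $x \in Z$. Let $T$ be the tangent plane of~$M$ at $a = F(x)$. By Taylor's
    formula on~$M$ and the differentiability of~$F$ at~$x$,
    \begin{equation}
        \label{eq:taylor}
        |\pproj T(F(y) - a)| \le C|y-x|^{1+\alpha+\varepsilon}
        \quad \text{for $y \in Z$ near $x$} \,.
    \end{equation}
    Since $x$ is a density point, for each unit vector $v \in \R^m$ there is a sequence of
    points $y \in Z$ tending to~$x$ with $(y-x)/|y-x| \to v$. Along it
    $(F(y)-a)/|y-x| \to v$, so~\eqref{eq:taylor} gives $v \in T$. Therefore $T = \R^m$,
    and the left side of~\eqref{eq:taylor} equals $|f(y_1) - f(x_1)|$. Along the sequence
    for $v = e_1$ we eventually have $|y_1 - x_1| \ge |y-x|/2$, and~\eqref{eq:f-lower} gives
    \[
        c\,(|y-x|/2)^{1+\tau} \le C|y-x|^{1+\alpha+\varepsilon} \,.
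    \]
    This is impossible as $y \to x$, because $\tau < \alpha + \varepsilon$.
\end{proof}

{\footnotesize
\begin{thebibliography}{DRVW06}

\bibitem[All72]{All72}
W.~K. Allard.
On the first variation of a varifold.
\emph{Ann. of Math. (2)}, 95:417--491, 1972.

\bibitem[AS94]{AS94}
G.~Anzellotti and R.~Serapioni.
$\mathcal C^k$-rectifiable sets.
\emph{J. Reine Angew. Math.}, 453:1--20, 1994.

\bibitem[AT15]{AT15}
J.~Azzam and X.~Tolsa.
Characterization of $n$-rectifiability in terms of Jones' square function: Part~II.
\emph{Geom. Funct. Anal.}, 25(5):1371--1412, 2015.

\bibitem[Cam64]{Cam64}
S.~Campanato.
Propriet\`a di una famiglia di spazi funzionali.
\emph{Ann. Scuola Norm. Sup. Pisa (3)}, 18:137--160, 1964.

\bibitem[DNI22]{DNI22}
G.~Del Nin and K.~O. Idu.
Geometric criteria for $C^{1,\alpha}$ rectifiability.
\emph{J. Lond. Math. Soc. (2)}, 105, 2022. Numbering as in arXiv:1909.10625.

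\bibitem[DRVW06]{DRVW06}
A.~Deshpande, L.~Rademacher, S.~Vempala, and G.~Wang.
Matrix approximation and projective clustering via volume sampling.
\emph{Theory Comput.}, 2:225--247, 2006.

\bibitem[DV07]{DV07}
A.~Deshpande and K.~Varadarajan.
Sampling-based dimension reduction for subspace approximation.
In \emph{Proc. 39th ACM Symposium on Theory of Computing}, pages 641--650, 2007.

\bibitem[EG92]{EG92}
L.~C. Evans and R.~F. Gariepy.
\emph{Measure theory and fine properties of functions}.
CRC Press, Boca Raton, 1992.

\bibitem[Fed69]{Fed69}
H.~Federer.
\emph{Geometric measure theory}.
Springer-Verlag, New York, 1969.

\bibitem[GG20]{GG20}
S.~Ghinassi and M.~Goering.
Menger curvatures and $C^{1,\alpha}$ rectifiability of measures.
\emph{Arch. Math. (Basel)}, 114, 2020. arXiv:1908.11471.

\bibitem[Ghi20]{Ghi20}
S.~Ghinassi.
Sufficient conditions for $C^{1,\alpha}$ parametrization and rectifiability.
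\emph{Ann. Acad. Sci. Fenn. Math.}, 45:1065--1094, 2020.

\bibitem[IM26]{IM26}
K.~O. Idu and F.~P. Maiale.
$C^{m,\alpha}$-rectifiability in Carnot groups.
arXiv:2611.30960, 2026.

\bibitem[Kol17]{Kol17}
S.~Kolasi\'nski.
Higher order rectifiability of measures via averaged discrete curvatures.
\emph{Rev. Mat. Iberoam.}, 33(3):861--884, 2017. arXiv:1506.00507.

\bibitem[L\'eg99]{Leg99}
J.~C. L\'eger.
Menger curvature and rectifiability.
\emph{Ann. of Math. (2)}, 149(3):831--869, 1999.

\bibitem[LW09]{LW09}
G.~Lerman and J.~T. Whitehouse.
High-dimensional Menger-type curvatures. Part~II: $d$-separation and a menagerie of
curvatures.
\emph{Constr. Approx.}, 30(3):325--360, 2009.

\bibitem[LW11]{LW11}
G.~Lerman and J.~T. Whitehouse.
High-dimensional Menger-type curvatures. Part~I: Geometric multipoles and multiscale
inequalities.
\emph{Rev. Mat. Iberoam.}, 27(2):493--555, 2011.

\bibitem[LW12]{LW12}
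G.~Lerman and J.~T. Whitehouse.
Least squares approximations of measures via geometric condition numbers.
\emph{Mathematika}, 58(1):45--70, 2012.

\bibitem[Meu18]{Meu18}
M.~Meurer.
Integral Menger curvature and rectifiability of $n$-dimensional Borel sets in Euclidean
$N$-space.
\emph{Trans. Amer. Math. Soc.}, 370(2):1185--1250, 2018.

\bibitem[Sch09]{Sch09}
R.~Sch\"atzle.
Lower semicontinuity of the Willmore functional for currents.
\emph{J. Differential Geom.}, 81(2):437--456, 2009.

\bibitem[Ste70]{Ste70}
E.~M. Stein.
\emph{Singular integrals and differentiability properties of functions}.
Princeton University Press, Princeton, 1970.

\end{thebibliography}
}

\end{document}
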